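# A triangular basis for the symplectic Fourier transform over any finite field

Claude

*Autonomous unpublished manuscript*

## Introduction and statement of results

**0.1.** Let $F$ be a finite field with $q$ elements, of characteristic $p$. Let $\zeta=e^{2\pi i/p}$ and let $\psi:F\to\mathbf C^*$ be a nontrivial additive character. For $n\ge0$ let $V_n$ be the $F$-vector space of sequences $s=(s_0,s_1,\dots,s_{2n+1})$ with $s_0=s_{2n+1}=0$. It has a standard basis $e_1,\dots,e_{2n}$ and a nondegenerate symplectic form
$$(s,s')=\sum_{i=0}^{2n}(s_is'_{i+1}-s_{i+1}s'_i).$$
Let $[V_n]$ be the space of functions $V_n\to\mathbf C$. The Fourier transform is the involution $\Phi$ of $[V_n]$ given by
$$(\Phi f)(s)=q^{-n}\sum_{s'\in V_n}\psi((s,s'))f(s').$$

**0.2.** For $n\ge1$ and $i\in[1,2n]$ define $\theta_i:[V_{n-1}]\to[V_n]$ as follows. If $s_{i-1}\ne s_{i+1}$, then $(\theta_if)(s)=0$. Otherwise $(\theta_if)(s)$ is the value of $f$ at the sequence obtained from $s$ by deleting $s_i,s_{i+1}$. For $k\in[0,n]$ let
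$$E_{n,k}=\{s\in V_n;\ s_i=s_{2n+1-i}\text{ for all }i,\quad s_k=s_{k+1}=\dots=s_{2n+1-k}\}.$$
This is an isotropic subspace of dimension $k$. Let $\mathcal S_n\subset[V_n]$ consist of the characteristic functions $1_{E_{n,k}}$ together with, when $n\ge1$, all $\theta_i(f)$ with $f\in\mathcal S_{n-1}$. Each element of $\mathcal S_n$ is the characteristic function of an isotropic subspace.

For $q=2$ the set $\mathcal S_n$ is Lusztig's *new basis*. The maps $\theta_i$, and the part of $\mathcal S_n$ generated from the zero subspaces, come from [L1]. The whole set was introduced in [L2]. It is a $\mathbf Z$-basis of the integer valued functions on $V_n$, and $\Phi$ has a triangular matrix in it; see [L3].

In [L4, 3.7] Lusztig poses the problem of extending the new basis to $q>2$ so that $\Phi$ remains triangular. We solve this problem for every $q$ and $n$.

**0.3.** The problem is stated informally in [L4]. We give it the following meaning. A *triangular extension* is a sequence $(\mathbf B_n)_{n\ge0}$, with $\mathbf B_n$ a basis of $[V_n]$, such that:

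(i) $\mathcal S_n\subset\mathbf B_n$;

(ii) $\theta_i(\mathbf B_{n-1})\subset\mathbf B_n$ for all $i\in[1,2n]$;

(iii) the matrix of $\Phi$ in $\mathbf B_n$ is triangular for some order on $\mathbf B_n$.

For $q=2$ the new basis is the only triangular extension. For $q>2$, functions of another kind are needed, since characteristic functions of subspaces are invariant under $F^*$. In fact:

(a) *If $q$ is odd and $n\ge1$, no basis of real valued functions satisfies (iii).*

To see this, let $(\iota f)(s)=f(-s)$. In a real basis, the matrix of $\Phi\iota$ is the complex conjugate of that of $\Phi$. If the latter is triangular, its diagonal entries are $\pm1$. Then $\iota=\Phi\cdot\Phi\iota$ is a unipotent involution, so $\iota=1$. This is false.

We call a function *elementary* if it is supported on a coset of a Lagrangian subspace and agrees there with a root of unity times an additive character.

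**Theorem 0.4.** *Let $q>2$. The sets $\mathbf B_n$ defined explicitly in 3.3 form a triangular extension. Each element of $\mathbf B_n-\mathcal S_n$ is $g$ or $g+\Phi g$ with $g$ elementary. There is a partition $\mathbf B_n=\mathbf B_n^+\sqcup\mathbf B_n^-$ with $|\mathbf B_n^\pm|=q^n(q^n\pm1)/2$ such that*
$$\Phi b=b\quad(b\in\mathbf B_n^+),\qquad \Phi b+b\in\mathrm{span}(\mathbf B_n^+)\quad(b\in\mathbf B_n^-).$$

The integrality of the new basis also extends, over a ring which allows for 0.3(a).

**Theorem 0.5.** *Let $q>2$. There is a triangular extension in which every $\mathbf B_n$ is a basis of the $\mathbf Z[\zeta]$-module of all functions $V_n\to\mathbf Z[\zeta]$.*

The proofs are in §3 and §4.

**0.6.** The main case is that of odd $q$. When $q=2^r$, the pairing $\psi(zz')$ has an orthonormal $\mathbf F_2$-basis, so $\Phi$, $\theta_i$ and $1_{E_{n,k}}$ are $r$-th tensor powers of their binary counterparts. Tensor products of elements of the new basis then give another triangular extension.

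The basis in 0.4 is explicit but is not asserted to be integral. The one in 0.5 is integral but involves choices of complements. We do not claim that either is unitriangular with respect to the delta functions.

Besides the maps $\theta_i$, we take from [L1, 1.15, 1.16] the method of proving generation by induction and then counting. The arc systems of §1 are the usual Temperley–Lieb diagrams. In §2 we use a partial Fourier transform, as in the mixed model of the Weil representation. It turns the $\theta_i$ into the operators of the Potts model [TL] with $q^2$ states, and $\Phi$ into a permutation of the states.

**0.7.** *Notation.* We write $[a,b]$ for the set of integers from $a$ to $b$. For a subring $R$ of $\mathbf C$, let $[V_n]_R$ be the module of functions $V_n\to R$. Put
$$U_{n,R}=\sum_i\theta_i([V_{n-1}]_R),\qquad M_{n,R}=[V_n]_R/U_{n,R},$$
with $U_{0,R}=0$. We omit $R$ when $R=\mathbf C$, and we often use the same symbol for a function and its class in $M_{n,R}$.

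We assume throughout that $\psi(1)\ne1$. This loses nothing. The squares generate $F$ additively, so $\psi(t^2)\ne1$ for some $t$. The substitution $s\mapsto ts$ replaces $\psi(z)$ by $\psi(t^2z)$, commutes with the $\theta_i$, and fixes every subspace.

## 1. The maps $\theta_X$

**1.1.** The subspace $e_i^\perp$ is defined by $s_{i-1}=s_{i+1}$. Deleting $s_i,s_{i+1}$ is a linear surjection $e_i^\perp\to V_{n-1}$ which has kernel $Fe_i$ and preserves the forms. Hence:

(a) *The image of $\theta_i$ consists of the functions which vanish outside $e_i^\perp$ and are invariant under translation by $Fe_i$.*

In computing $\Phi\theta_if$ at $s$, sum first along the cosets of $Fe_i$. The sum vanishes unless $s\in e_i^\perp$, and in that case it contributes a factor $q$. Hence:

(b) $\Phi\theta_i=\theta_i\Phi$.

In particular $\Phi$ acts on $M_n$. Let $M_n^+$ be its fixed space there.

**1.2.** Let $N=2n+1$. The differences $y_i=s_i-s_{i-1}$, $i\in[1,N]$, identify $V_n$ with the set of $y\in F^N$ of sum zero. In these coordinates $\theta_i$ imposes $y_i+y_{i+1}=0$ and deletes $y_i,y_{i+1}$.

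For $m\in[0,n]$ let $\mathcal A_{n,m}$ be the set of systems $X$ of $m$ disjoint, noncrossing arcs $\{i,j\}\subset[1,N]$ such that every point between the ends of an arc is itself an end of an arc. Mark right ends by $-1$ and all other points by $1$. This identifies $\mathcal A_{n,m}$ with a set of ballot sequences, so
$$|\mathcal A_{n,m}|=\binom Nm-\binom N{m-1}.$$

Define $\theta_X:[V_{n-m}]\to[V_n]$ by imposing $y_i+y_j=0$ for every arc $\{i,j\}$ of $X$ and deleting the ends of all arcs. A nonempty system has an arc $\{i,i+1\}$, and such an arc can be inserted anywhere in a system. Therefore:

(a) *The maps $\theta_X$, $X\in\mathcal A_{n,m}$, are exactly the composites of $m$ maps $\theta_i$.*

**1.3.** Define
$$d_0=1,\qquad d_1=q^2-2,\qquad d_n=(q^2-2)d_{n-1}-d_{n-2}.$$
Write $q=z+z^{-1}$. Then $qd_n=z^{2n+1}+z^{2n-1}+\dots+z^{-2n-1}$. Expanding $(z+z^{-1})^N$, and using the usual formula for Chebyshev polynomials, we get

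(a) $\displaystyle\sum_{m=0}^n|\mathcal A_{n,m}|\,d_{n-m}=q^{2n}$,

(b) $\displaystyle d_n=\sum_{m=0}^n(-1)^m\binom{N-m}m q^{N-2m-1}$.

**1.4.** Let $R$ be a subring of $\mathbf C$. Suppose that for each $n$ we have a family $P_n$ of $d_n$ functions in $[V_n]_R$ which generates $M_{n,R}$. Let $\mathbf B_n$ be the family
$$\theta_X(f),\qquad m\in[0,n],\quad X\in\mathcal A_{n,m},\quad f\in P_{n-m}.$$
We show:

(a) *$\mathbf B_n$ is an $R$-basis of $[V_n]_R$, and $P_n$ is an $R$-basis of $M_{n,R}$.*

By induction on $n$ and 1.2(a), the members with $m\ge1$ generate $U_{n,R}$. Hence $\mathbf B_n$ generates $[V_n]_R$. By 1.3(a) it has $q^{2n}$ members, so it is a basis. The second assertion follows.

Applying (a) with $R=\mathbf C$, we see that $P_n$ is also a $\mathbf C$-basis of $M_n$. We show:

(b) *Assume that each $P_n$ contains all $1_{E_{n,k}}$, and that $\Phi$ is triangular in the basis $P_n$ of $M_n$. Then $(\mathbf B_n)$ is a triangular extension. The diagonal entry of $\Phi$ at $\theta_X(f)$ equals that at $f$.*

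Conditions 0.3(i),(ii) follow from 1.2(a). By 1.1(b) we have $\Phi\theta_X(f)=\theta_X(\Phi f)$. Now $\Phi f$ is a triangular combination of members of $P_{n-m}$ plus an element of $U_{n-m}$. The map $\theta_X$ takes $U_{n-m}$ into the span of those members of $\mathbf B_n$ which have more than $m$ arcs. So we may order $\mathbf B_n$ by decreasing $m$, then by $X$, then as in $P_{n-m}$. This proves (b).

## 2. The space $M_n$

In this section $R$ is any subring of $\mathbf C$ containing $\mathbf Z[\zeta,1/p]$. From 2.4 on we take $R=\mathbf C$.

**2.1.** We use the coordinates
$$x_j=s_{2j},\qquad \xi_j=s_{2j-1}-s_{2j+1}\qquad(j\in[1,n])$$
on $V_n$. We have $s_{2j-1}=\xi_j+\dots+\xi_n$ and $(s,s')=\sum_j(\xi_jx'_j-x_j\xi'_j)$.

The elements of $\Omega=F\times F$ will be called *letters*. For a *word* $w=(w_1,\dots,w_n)$ with $w_j=(a_j,b_j)\in\Omega$, put
$$f_w(x,\xi)=\begin{cases}\psi(-\sum_ja_jx_j)&\text{if }\xi=b,\\0&\text{otherwise.}\end{cases}$$
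The functions $\theta_X(f_w)$ are elementary. By orthogonality of characters:

(a) *The $f_w$ form a basis of $[V_n]_R$. The coefficient of $f_w$ in $f$ is $q^{-n}\sum_x\psi(\sum_ja_jx_j)f(x,b)$.*

Let $\sigma w$ be the word obtained by replacing each letter $(a_j,b_j)$ by $(b_j,a_j)$. Summing over $x'$ in the definition of $\Phi$ gives

(b) $\Phi f_w=f_{\sigma w}$.

**2.2.** The *tails* of $w$ are $c_j(w)=w_j+\dots+w_n\in\Omega$, for $j\in[1,n+1]$. Thus $c_{n+1}(w)=0$, while $c_1(w),\dots,c_n(w)$ can be prescribed freely and determine $w$. We show:

(a) *$U_{n,R}$ is generated by the following functions:*

(i) *the $f_w$ such that $w$ contains the letter $0$;*

(ii) *for each $j\in[1,n]$, the sums $\sum f_w$ over the $q^2$ words whose tails other than $c_j$ have given values.*

We use 1.1(a). The subspace $e_{2j}^\perp$ is defined by $\xi_j=0$, and translation by $Fe_{2j}$ changes only $x_j$. So the image of $\theta_{2j}$ is generated by the $f_w$ with $w_j=0$.

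Let $j\ge2$. The subspace $e_{2j-1}^\perp$ is defined by $x_{j-1}=x_j$. Translation by $Fe_{2j-1}$ changes $\xi_{j-1},\xi_j$ and preserves their sum. In (ii), the letters $w_{j-1},w_j$ vary with a fixed sum $(a,b)$ and the other letters are fixed. The factor contributed by these two places is $q\psi(-ax_j)$ if $x_{j-1}=x_j$ and $\xi_{j-1}+\xi_j=b$, and is $0$ otherwise. These functions generate the image of $\theta_{2j-1}$.

For $j=1$, only $w_1$ varies. Its factor is $q$ if $x_1=0$ and is $0$ otherwise, whatever the value of $\xi_1$. This gives the image of $\theta_1$, and (a) follows.

**2.3.** Let $\lambda=(1,1)$. A word is *proper* if it contains neither $0$ nor $\lambda$. Fix a letter $u\notin\{0,\lambda\}$ with $u\ne\lambda-u$. A word is *$u$-normal* if it is proper and $u$ is never immediately followed by $\lambda-u$. We show:

(a) *The $f_w$ with $w$ $u$-normal form a basis of $M_{n,R}$.*

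Order $\Omega$ so that $\lambda$ is largest and $\lambda-u$ is second largest. Compare two words at the rightmost place where they differ. Let $w$ be a word which is not $u$-normal. There are three cases.

- If $w$ contains $0$, then $f_w=0$ in $M_{n,R}$.
- If $w_j=\lambda$, the relation 2.2(ii) for $j$ expresses $f_w$ in terms of smaller words.
- If $(w_{j-1},w_j)=(u,\lambda-u)$, the same relation involves the words with $(\lambda-v,v)$ in these two places, $v\in\Omega$. The word with $v=\lambda$ contains $0$, and the remaining words other than $w$ are smaller than $w$.

Hence the $u$-normal words generate.

There are $q^2-2$ letters available. Since $u\ne\lambda-u$, appending $u$ to a $u$-normal word always gives a $u$-normal word. So the number of $u$-normal words of length $n$ satisfies the recursion defining $d_n$, with the same initial values. Now (a) follows from 1.4(a).

**2.4.** Let $\alpha=(1,0)$ and $\beta=(0,1)=\lambda-\alpha$. We say *normal* instead of $\alpha$-normal. In a normal word, every maximal run of letters from $\{\alpha,\beta\}$ has the form $\beta^i\alpha^j$.

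For $w$ normal, define a normal word $w^*$ as follows. Replace each such run $\beta^i\alpha^j$ by $\beta^j\alpha^i$, and replace each other letter $(a,b)$ by $(b,a)$. Let $\epsilon(w)$ be the product of the signs $(-1)^{ij}$ over the runs. We have $w^{**}=w$ and $\epsilon(w^*)=\epsilon(w)$.

For $w$ proper, let $\ell(w)$ be the number of its letters in $\{\alpha,\beta\}$. Let $M^{(\ell)}\subset M_n$ be spanned by the $f_w$ with $w$ normal and $\ell(w)\le\ell$. We show:

(a) *If $w$ is normal, then $\Phi f_w\equiv\epsilon(w)f_{w^*}$ modulo $M^{(\ell(w)-1)}$.*

For a proper word $w'\alpha\beta w''$, 2.2(a) gives the following equality in $M_n$:
$$f_{w'\alpha\beta w''}+f_{w'\beta\alpha w''}=-\sum_{v\notin\{0,\lambda,\alpha,\beta\}}f_{w'(\lambda-v)v\,w''}.$$
The words on the right are proper and have smaller $\ell$. By induction on $\ell$, every proper word $w$ has $f_w\in M^{(\ell(w))}$, and interchanging adjacent letters $\alpha,\beta$ changes the sign of $f_w$ modulo $M^{(\ell(w)-1)}$. A run $\beta^i\alpha^j$ of $w$ becomes $\alpha^i\beta^j$ in $\sigma w$, and $ij$ interchanges turn this into $\beta^j\alpha^i$. Using 2.1(b), we get (a).

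**2.5.** Let $\mathcal W_n$ be the set of normal words $w$ with $w\le w^*$, in the order of 2.3. Put
$$Q_n^+=\{f_w+f_{\sigma w};\ w\in\mathcal W_n,\ w\ne w^*\text{ or }\epsilon(w)=1\},$$
$$Q_n^-=\{f_w;\ w\in\mathcal W_n,\ w\ne w^*\text{ or }\epsilon(w)=-1\}.$$
We show:

(a) *$Q_n^+\sqcup Q_n^-$ is a basis of $M_n$, and $Q_n^+$ is a basis of $M_n^+$.*

By 2.4(a), $\Phi$ acts on $M^{(\ell)}/M^{(\ell-1)}$ by a signed permutation of the normal words with $\ell(w)=\ell$. The corresponding members of $Q_n^+\sqcup Q_n^-$ form a basis of this quotient, and those in $Q_n^+$ form a basis of its fixed space. The elements of $Q_n^+$ are fixed by $\Phi$. Since $\Phi$ is an involution, $\dim M_n^+$ is the sum of the dimensions of these fixed spaces. This proves (a).

## 3. Proof of Theorem 0.4

We assume that $q>2$. Our task is to exchange $n+1$ explicit members of the basis 2.5(a) for the functions $1_{E_{n,k}}$.

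**3.1.** A proper word $w$ is *separated* if $w_j+w_{j+1}\ne\lambda$ for all $j\in[1,n-1]$. Such a word is normal, $\sigma w$ is separated, and $w^*=\sigma w$.

For $w$ separated and $j\in[1,n]$, let
$$C_j=\{c_j(w),\ c_{j+1}(w)+\lambda\},\qquad C_{n+1}=\{0\}.$$
The two elements of $C_j$ are distinct, since $w_j\ne\lambda$. Define a linear form $h_w$ on $[V_n]$ as follows. We put $h_w(f_v)=0$ unless $c_j(v)\in C_j$ for all $j$. In that case $h_w(f_v)=(-1)^e$, where $e$ is the number of $j$ with $c_j(v)\ne c_j(w)$. We show:

(a) *$h_w$ vanishes on $U_n$. If $v$ is proper, then $h_w(f_v)$ is $1$ for $v=w$ and $0$ otherwise. Moreover $h_w\Phi=h_{\sigma w}$.*

Clearly $h_w$ vanishes on the sums 2.2(ii). For $j<n$, the differences between an element of $C_j$ and an element of $C_{j+1}$ are
$$w_j,\qquad w_j+w_{j+1}-\lambda,\qquad\lambda,\qquad w_{j+1}.$$
For $j=n$ they are $w_n$ and $\lambda$. None of these is $0$, so $h_w$ vanishes on the functions 2.2(i).

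Suppose that $h_w(f_v)\ne0$ and $v\ne w$. Take the largest $j$ with $c_j(v)\ne c_j(w)$. Then $c_j(v)=c_{j+1}(v)+\lambda$, so $v_j=\lambda$ and $v$ is not proper.

The last assertion follows from 2.1(b), since interchanging the two coordinates fixes $\lambda$.

**3.2.** For $k\in[0,n]$ put
$$l_k=\lfloor k/2\rfloor+1,\qquad r_k=n+1-\lceil k/2\rceil.$$
The intervals $[l_k,r_k]$ decrease with $k$, and $r_k-l_k=n-k$. For a word $v$ write $v_j=(a_j(v),b_j(v))$ and $c_j(v)=(A_j(v),B_j(v))$. We show:

(a) *We have*
$$1_{E_{n,k}}=q^{-n}\sum_v\psi\Big(\sum_{j=1}^nA_j(v)\,b_{n+1-j}(v)\Big)f_v,$$
*where $v$ runs over the words such that $B_j(v)$ is constant for $j\in[l_k,r_k]$.*

The symmetry $s_i=s_{2n+1-i}$ is equivalent to $x_j=\xi_{n+1-j}+\dots+\xi_n$ for all $j\in[1,n]$. It interchanges even and odd indices. So a symmetric $s$ is constant on $[k,2n+1-k]$ exactly when it is constant on the odd indices in that interval. These are the $2j-1$ with $j\in[l_k,r_k]$. Now (a) follows from 2.1(a) and the identity
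$$\sum_ia_i(b_{n+1-i}+\dots+b_n)=\sum_{i+j\ge n+1}a_ib_j=\sum_jA_jb_{n+1-j}.$$

The middle expression is symmetric in $a,b$. In particular $\Phi1_{E_{n,n}}=1_{E_{n,n}}$.

**3.3.** We now define the basis. Fix $\gamma\in F-\{0,1\}$. For $k\in[0,n-1]$, with $l=l_k$ and $r=r_k$, let $w^{(k)}$ be the word which has:

- the letter $\alpha$ at the places $l,\dots,r-1$;
- the letter $(1,\gamma)$ at place $r$, if $k\ge1$;
- the letter $(\gamma_k,1)$ at place $l-1$, if $k\ge2$;
- the letter $\beta$ at all other places.

Here $\gamma_k\ne0$ is chosen so that $\psi((\gamma_k-1)\gamma)\ne1$ if $k$ is even, and $\psi(\gamma_k-1)\ne1$ if $k$ is odd. The inequality has $q-q/p\ge2$ solutions, so such a choice exists, and necessarily $\gamma_k\ne1$. For odd $q$ one can take $\gamma=\gamma_k=-1$.

The possible sums of adjacent letters of $w^{(k)}$ are
$$(0,2),\quad(\gamma_k,2),\quad(\gamma_k+1,1),\quad(2,0),\quad(2,\gamma),\quad(1,\gamma+1).$$
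None equals $\lambda$, so $w^{(k)}$ is separated. It contains $\alpha$ exactly $n-k$ times. At the place $l_{n-1}$, every $w^{(k)}$ has $\alpha$ and every $\sigma w^{(k)}$ has $\beta$. So the $2n$ words $w^{(k)},\sigma w^{(k)}$ are distinct. Note that $w^{(0)}=\alpha^n$.

For $n\ge1$ define $P_n^\pm$ as follows.

- $P_n^+$ is obtained from $Q_n^+$ by replacing $f_{\alpha^n}+f_{\beta^n}$ by $1_{E_{n,n}}$.
- $P_n^-$ is obtained from $Q_n^-$ by replacing, for each $k\in[0,n-1]$, whichever of $f_{w^{(k)}},f_{\sigma w^{(k)}}$ belongs to it by $1_{E_{n,k}}$.

Let $P_0^+=\{1_{E_{0,0}}\}$ and $P_0^-=\emptyset$. Finally put
$$\mathbf B_n^\pm=\{\theta_X(f);\ m\in[0,n],\ X\in\mathcal A_{n,m},\ f\in P^\pm_{n-m}\},\qquad\mathbf B_n=\mathbf B_n^+\cup\mathbf B_n^-.$$

**3.4.** Let $0\le m\le k\le n-1$. Write $w=w^{(k)}$, $l=l_k$, $r=r_k$. We show:

(a) $h_{\sigma w}(1_{E_{n,m}})=0$.

(b) *$h_w(1_{E_{n,m}})$ is zero if $m<k$ and nonzero if $m=k$.*

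We will use the following observation about any separated word. The second coordinates of the two elements of $C_j$ are $B_j$ and $B_j+1-b_j$. So they coincide when $b_j=1$.

Let $v$ be a word which occurs in 3.2(a) for $E_{n,m}$. Since $[l,r]\subset[l_m,r_m]$, the value $B_j(v)$ is constant for $j\in[l,r]$.

In $\sigma w$, the letters at place $r-1$ and (if $r\le n$) at place $r$ have second coordinate $1$. If $h_{\sigma w}(f_v)\ne0$, it follows that $B_{r-1}(v)-B_r(v)=1$. This is a contradiction, and (a) is proved.

Now assume that $h_w(f_v)\ne0$. Let $t$ be the common value of $B_l(w),\dots,B_r(w)$. For $j\in[l,r-1]$, the second coordinates in $C_j$ are $t$ and $t+1$. Those in $C_r$ are $t$ and $t+1-\gamma$ if $r\le n$, and only $t$ if $r=n+1$. Since $\gamma\ne0,1$, the constant value of $B_j(v)$ on $[l,r]$ must be $t$. Hence $c_j(v)=c_j(w)$ for $j\in[l,r]$.

For $j\notin[l,r]$ we have $b_j(w)=1$, so $B_j(v)=B_j(w)$ there too. Thus $b_j(v)=b_j(w)$ for all $j$.

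If $m<k$, then $[l_m,r_m-1]$ contains some $j\notin[l,r-1]$. For this $j$ we have $b_j(w)\ne0$, while 3.2(a) requires $b_j(v)=0$. So no $v$ contributes.

If $m=k$, the contributing words are obtained by choosing $A_j(v)\in\{A_j(w),\,A_j(w)+1-a_j(w)\}$ independently for each $j\in[1,n]-[l,r]$. Hence $h_w(1_{E_{n,k}})$ is $q^{-n}$ times a root of unity times
$$\prod_{j\in[1,n]-[l,r]}\Big(1-\psi\big((1-a_j(w))\,b_{n+1-j}(w)\big)\Big).\tag c$$
We check the factors.

- If $j>r$, then $n+1-j\le l-1$. If $j<l-1$, then $n+1-j>r$. In both cases $a_j(w)=0$ and $b_{n+1-j}(w)=1$, so the factor is $1-\psi(1)\ne0$.
- If $j=l-1$, then $n+1-j$ is $r$ for even $k$ and $r+1$ for odd $k$. So $b_{n+1-j}(w)$ is $\gamma$ or $1$ respectively, and the factor is nonzero by the choice of $\gamma_k$.

This proves (b).

For the separated word $\beta^n$, all letters have second coordinate $1$. The same computation gives a product like (c) over all $j\in[1,n]$, with each factor equal to $1-\psi(1)$. Hence

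(d) $h_{\beta^n}(1_{E_{n,n}})\ne0$.

**3.5.** Let $n\ge1$. The class of $1_{E_{n,n}}$ lies in $M_n^+$. By 3.1(a), the form $h_{\beta^n}$ is $1$ on $f_{\alpha^n}+f_{\beta^n}$ and $0$ on the rest of $Q_n^+$. So 3.4(d) and 2.5(a) show that $P_n^+$ is a basis of $M_n^+$.

For $k\in[0,n-1]$ let $g_k=h_{w^{(k)}}-h_{\sigma w^{(k)}}$. By 3.1(a), this form vanishes on $M_n^+$. It is $\pm1$ on the member of $Q_n^-$ which was replaced by $1_{E_{n,k}}$, and is $0$ on the rest of $Q_n^-$. By 3.4(a),(b), the matrix
$$\big(g_k(1_{E_{n,m}})\big)_{k,m\in[0,n-1]}$$
is triangular with nonzero diagonal. Hence $P_n^-$ is a basis of $M_n/M_n^+$.

Now $\Phi$ is $1$ on $M_n^+$ and $-1$ on $M_n/M_n^+$. By 1.4, $(\mathbf B_n)$ is a triangular extension, with diagonal entries $1$ on $\mathbf B_n^+$ and $-1$ on $\mathbf B_n^-$. In particular $|\mathbf B_n^+|$ is the dimension of the fixed space of $\Phi$ in $[V_n]$.

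The members of $\mathbf B_n^+$ are fixed by $\Phi$, by 1.1(b), 2.1(b) and 3.2. So they span the fixed space, which contains $\Phi b+b$ for every $b$. By 2.1(b), the trace of $\Phi$ is $q^n$, and this gives $|\mathbf B_n^\pm|$. The description of $\mathbf B_n-\mathcal S_n$ follows from 2.1 and 3.3. Theorem 0.4 is proved.

## 4. Proof of Theorem 0.5

In this section $q>2$ and $n\ge1$. We put $R=\mathbf Z[\zeta]$ and $R'=R[1/p]$.

**4.1.** We use the coordinates $y_i$ of 1.2. Let $t_i=1$ for odd $i$ and $t_i=0$ for even $i$. Call $i\in[1,2n]$ *bad* for $y$ if $(y_i,y_{i+1})=(t_i,-t_i)$. We show:

(a) *The delta functions at the points with no bad index form a basis of $M_{n,R}$.*

Order $V_n$ lexicographically from the left, with $t_i$ the largest value at place $i$. If $i$ is bad for $y$, then $y$ is the largest point in the support of $\theta_i$ applied to a suitable delta function. So the functions in (a) generate.

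Two consecutive indices cannot both be bad, since $-t_i\ne t_{i+1}$. There are $\binom{N-m}{m}$ sets of $m$ indices with no two consecutive. For each of them, there are $q^{N-2m-1}$ points at which all its indices are bad. By inclusion-exclusion and 1.3(b), the number of points with no bad index is $d_n$. Now (a) follows from 1.4(a).

The same argument applies over $R'$ and over $\mathbf C$. So $M_{n,R}\subset M_{n,R'}\subset M_n$.

**4.2.** Let $L=M_{n,R}$ and $L^+=L\cap M_n^+$. We recall Steinitz's theorem [CR, §22]. A finitely generated torsion-free module over a Dedekind domain is projective, and it is determined by its rank and an ideal class which is multiplicative in direct sums. In particular, a complement to a free direct summand of a finitely generated free module is free. We show:

(a) *$L^+$ and $L/L^+$ are free $R$-modules.*

Both are torsion-free, and $L$ is free. So it suffices to treat $L^+$. If $p\le3$, then $R$ is a principal ideal domain.

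Let $p\ge5$. Apply 2.3(a) over $R'$ with $u=(2,2)$, so that $\lambda-u=(-1,-1)\ne u$. The set of $u$-normal words is stable under $\sigma$. Hence $\Phi$ permutes a basis of $M_{n,R'}$, and its fixed submodule $L^+\otimes_RR'$ is free.

The only prime of $R$ above $p$ is the principal ideal $(1-\zeta)$. So the class group of $R$ injects into that of $R'$, and $L^+$ has trivial class. This proves (a).

**4.3.** We show:

(a) *$1_{E_{n,n}}$ is part of a basis of $L^+$.*

Put $s_0=0$. Choose $s_1\ne0$, and then choose $s_2,\dots,s_n$ in turn, each different from its two predecessors. This is possible since $q>2$. Complete the sequence symmetrically to a point $s\in E_{n,n}$. Then $s_{i-1}\ne s_{i+1}$ for all $i\in[1,2n]$.

Evaluation at $s$ therefore defines a linear form $L^+\to R$ which is $1$ on $1_{E_{n,n}}$. Its kernel is a complement to $R\,1_{E_{n,n}}$, and is free by 4.2. This proves (a).

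**4.4.** We show:

(a) *The functions $1_{E_{n,k}}$, $k\in[0,n-1]$, are part of a basis of $L/L^+$.*

Let $\varphi_1,\dots,\varphi_{2n}:F\to R$ be functions, each with sum zero. For $f\in[V_n]$ put
$$\varphi(f)=\sum_sf(s)\prod_i\varphi_i(s_i),\qquad g(f)=\varphi(f)-\varphi(\Phi f).$$
By 1.1(a), $\varphi$ vanishes on $U_n$. So $g$ defines a linear form on $M_n/M_n^+$.

Put $\hat\varphi_i(z)=\sum_t\varphi_i(t)\psi(tz)$. Then
$$\varphi(\Phi f)=q^{-n}\sum_sf(s)\prod_i\hat\varphi_i(s_{i+1}-s_{i-1}).\tag b$$
We have $\hat\varphi_n(0)=0$, and $s_{n-1}=s_{n+1}$ on $E_{n,m}$ when $m<n$. Hence
$$g(1_{E_{n,m}})=\varphi(1_{E_{n,m}})\qquad(m<n).\tag c$$

Choose $z_0\ne0$ with $\psi(z_0)\ne\psi(1)$. For odd $p$ take $z_0=-1$. For $p=2$ take a nonzero element of $\ker\psi$, which exists since $q>2$. Let
$$\eta(t)=\frac{\psi(t)-\psi(z_0t)}{1-\zeta}.$$
This function is $R$-valued and has sum zero. We have $\eta(0)=0$, and $\eta(1)$ is a unit of $R$.

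Fix $k\in[0,n-1]$. For $i\in[1,n]$ write $i'=2n+1-i$ and choose $\varphi_i,\varphi_{i'}$ as follows, where $\delta_t$ is the delta function at $t\in F$.

- If $i\le k$, let $\varphi_i=\delta_1-\delta_0$ and $\varphi_{i'}=\eta$. Then $\varphi_i\varphi_{i'}=\eta(1)\delta_1$.
- If $i=k+1$, take two nontrivial characters with product $\psi$. This is possible since $q>2$.
- If $i>k+1$, take $\psi$ and $\psi^{-1}$.

Let $g'_k$ be the resulting form $g$. In the first case $\hat\varphi_i$ has values in $(1-\zeta)R$ and $\hat\varphi_{i'}$ has values in $q(1-\zeta)^{-1}R$. In the other cases both have values in $qR$. By (b), $g'_k$ maps $L/L^+$ into $R$.

For $1\le m\le n-1$, (c) gives
$$g'_k(1_{E_{n,m}})=\prod_{i<m}\Big(\sum_t\varphi_i(t)\varphi_{i'}(t)\Big)\cdot\sum_t\prod_{i=m}^n\varphi_i(t)\varphi_{i'}(t).$$
If $m>k$, one of the factors is $\sum_t\psi(t)=0$. If $m=k$, the value is the unit $\eta(1)^k\psi(1)$. Also $g'_0(1_{E_{n,0}})=1$.

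So the matrix $\big(g'_k(1_{E_{n,m}})\big)_{k,m\in[0,n-1]}$ is invertible over $R$. The functions in (a) therefore form a basis of a direct summand of $L/L^+$. A complement is free by 4.2. This proves (a).

**4.5.** By 4.3 and 4.4, the module $L$ has a basis which contains the classes of all the $1_{E_{n,k}}$ and which contains a basis of $L^+$. Lift it to a family $P_n\subset[V_n]_R$, lifting the class of each $1_{E_{n,k}}$ to that function. Let $P_0=\{1_{E_{0,0}}\}$.

The map $\Phi$ is $1$ on $M_n^+$ and $-1$ on $M_n/M_n^+$, so it is triangular in the basis $P_n$ of $M_n$. By 1.4(a),(b), the functions $\theta_X(f)$ form a triangular extension and an $R$-basis of $[V_n]_R$. Theorem 0.5 is proved.

## References

[CR] C. W. Curtis and I. Reiner, *Representation theory of finite groups and associative algebras*, Interscience, 1962.

[L1] G. Lusztig, *A new basis for the representation ring of a Weyl group*, Represent. Theory 23 (2019), 439–461.

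[L2] G. Lusztig, *The Grothendieck group of unipotent representations: a new basis*, Represent. Theory 24 (2020).

[L3] G. Lusztig, *Fourier transform as a triangular matrix*, Represent. Theory 24 (2020); arXiv:2001.11414.

[L4] G. Lusztig, *A monotonicity property of the new basis of $\mathbf C[(\mathbf Z/2)^D]$*, arXiv:2407.20953.

[TL] H. N. V. Temperley and E. H. Lieb, *Relations between the 'percolation' and 'colouring' problem and other graph-theoretical problems associated with regular planar lattices: some exact results for the 'percolation' problem*, Proc. Roy. Soc. London A 322 (1971), 251–280.
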